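# Covers of torsion classes: a short proof by an order embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnard, Carroll and Zhu proved that the torsion classes covering a torsion class $\mathcal T$ correspond bijectively to the minimal extending modules for $\mathcal T$. We give a short proof from the definitions. The modules outside $\mathcal T$ whose proper quotients all lie in $\mathcal T$ form a poset under embedding. This poset embeds, with its order reversed, in the lattice of torsion classes, and the theorem is the restriction of this embedding to maximal elements. We also give short proofs of their theorems on bricks, join-irreducibles and canonical join representations.

## 1. The theorem and earlier proofs

Let $\Lambda$ be a finite-dimensional algebra over an arbitrary field. Modules are finite-dimensional, and classes of modules are taken up to isomorphism. A *proper quotient* of $M$ is a module $M/K$ with $K\neq0$.

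A *torsion class* is a class of modules that contains $0$ and is closed under quotients and extensions. A torsion class *covers* $\mathcal T$ if it is minimal among the torsion classes strictly containing $\mathcal T$. A *brick* is a module whose endomorphism ring is a division ring. We write $\operatorname{Filt}(\mathcal S)$ for the class of modules having a finite filtration with factors in $\mathcal S$.

A nonzero module $M$ is *minimal extending* for a torsion class $\mathcal T$ if:

- **(P1)** every proper quotient of $M$ lies in $\mathcal T$;
- **(P2)** for every non-split exact sequence $0\to M\to X\to T\to0$ with $T\in\mathcal T$, we have $X\in\mathcal T$;
- **(P3)** $\operatorname{Hom}(\mathcal T,M)=0$.

**Theorem A** ([BCZ, Theorem 1.0.2]). *For every torsion class $\mathcal T$, the map*
$$\eta\colon M\longmapsto \operatorname{Filt}(\mathcal T\cup\{M\})$$
*is a bijection from the isomorphism classes of minimal extending modules for $\mathcal T$ to the torsion classes covering $\mathcal T$.*

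### Earlier proofs

I know of the following routes to this theorem or to a close variant.

1. **Barnard, Carroll and Zhu** [BCZ, §2.2] first prove a uniqueness lemma. They deduce a criterion: $\eta(M)$ covers $\mathcal T$ if and only if every module in $\eta(M)\setminus\mathcal T$ maps onto $M$. They verify it by induction on filtration length, with a reduction to indecomposables and a case distinction. They then construct the inverse map.

2. **Demonet, Iyama, Reading, Reiten and Thomas** [DIRRT, §3] show that, for $\mathcal T\subseteq\mathcal U$, every module in
$$\mathcal U\cap\mathcal T^\perp=\{X\in\mathcal U:\operatorname{Hom}(\mathcal T,X)=0\}$$
is filtered by bricks of this category. They prove that $\mathcal U$ covers $\mathcal T$ exactly when the category contains a single brick.

3. **Ringel** [R, 2.7 and 6.1] gives an elementary treatment of this brick labelling. It rests on a structure theorem: every module in the larger class has a submodule in $\mathcal T$ whose quotient is filtered by copies of the label. Here, as in route 2, one must also identify the labels with the modules satisfying (P1)–(P3) to obtain Theorem A.

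4. **Asai and Pfeifer** [AP], building on route 2, identify the labels with the simple objects of a wide subcategory. **Enomoto** [E] orders the simple objects of a torsion-free class by embedding. He shows that the maximal ones are the simple objects of that wide subcategory, so they are the labels [E, §4 and Remark 4.6].

### What is new

The contribution is the proof. Its main point is Lemma 1: **$\eta$ is an order-reversing embedding of the whole of Enomoto's poset into the lattice of torsion classes.** Well-definedness, injectivity and surjectivity in Theorem A then follow together.

Each route above needs a structural result about arbitrary modules in the larger torsion class. The proof below needs none. It uses no induction on length, no decomposition into indecomposables, no torsion-free classes or wide subcategories, and no cited result. Once $\eta(M)$ is known to be a torsion class, the only part of a filtration we examine is its first nonzero term.

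Several ingredients are known.

- The modules called *critical* below are Enomoto's simple objects of $\mathcal T^\perp$, as noted in [S, §2]. The order on them is his [E, Definition 3.1].
- The statement of Lemma 2 is known through route 4. We prove it directly.
- Looking at the first term of a filtration is a standard device; see [R, 4.1] and [BCZ, Proposition 2.3.3]. A commented-out passage in the arXiv source of [BCZ] uses mutual embeddings in this way to show that a given cover has a unique label.

To my knowledge, the derivation of Theorem A from the order embedding has not appeared before.

## 2. Proof of Theorem A

Fix $\mathcal T$. Call a module $M$ **critical** if $M\notin\mathcal T$ but every proper quotient of $M$ lies in $\mathcal T$. We begin with three standard observations.

**(a)** *Every module $X\notin\mathcal T$ has a critical quotient.*

Take $X/K$, where $K$ is maximal subject to $X/K\notin\mathcal T$.

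**(b)** *A critical module $N$ has no nonzero submodule in $\mathcal T$. Hence $\operatorname{Hom}(\mathcal T,N)=0$, and every nonzero map from a critical module to $N$ is injective.*

If $K$ were such a submodule, then $K$ and $N/K$ would lie in $\mathcal T$, and so would $N$. The other two claims follow by considering images.

**(c)** *If $M$ is critical, then $\eta(M)=\operatorname{Filt}(\mathcal T\cup\{M\})$ is the smallest torsion class containing $\mathcal T$ and $M$.*

Concatenating filtrations gives closure under extensions. A surjection carries a filtration to one whose factors are quotients of the original factors. Since $\mathcal T\cup\{M\}$ is closed under quotients, so is $\eta(M)$. Every extension-closed class containing $\mathcal T$ and $M$ contains $\eta(M)$.

By (b), the minimal extending modules are exactly the critical modules satisfying (P2). Let $\mathsf C$ be the set of isomorphism classes of critical modules, and write $M\le N$ if $M$ embeds in $N$. Comparing lengths shows that this is a partial order.

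**Lemma 1.** *For $M,N\in\mathsf C$, we have $M\le N$ if and only if $\eta(M)\supseteq\eta(N)$.*

*Proof.* By (c), the second condition says that $N\in\eta(M)$. If $M\subseteq N$, then $N/M\in\mathcal T$, so $N\in\eta(M)$. Conversely, suppose that $N$ has a filtration with factors in $\mathcal T\cup\{M\}$. Its first nonzero term is not in $\mathcal T$, by (b), so it is isomorphic to $M$. ∎

**Lemma 2.** *A critical module $M$ satisfies (P2) if and only if it is maximal in $\mathsf C$.*

*Proof.* Assume (P2), and let $M\subseteq N$ with $N$ critical. Since $N/M\in\mathcal T$ and $N\notin\mathcal T$, the inclusion splits. Thus $M$ is a quotient of $N$ lying outside $\mathcal T$, and so $M\cong N$.

Conversely, let $M$ be maximal, and let $M\subseteq X$ with $X/M\in\mathcal T$ and $X\notin\mathcal T$. By (a), there is a surjection $p\colon X\to N$ with $N$ critical. By (b), $p$ does not factor through $X/M$, so $p|_M$ is nonzero and therefore injective. Maximality gives $M\cong N$, so $p|_M$ is an isomorphism. Hence $M\subseteq X$ splits. ∎

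*Proof of Theorem A.* Let $\mathsf L$ be the poset of torsion classes strictly containing $\mathcal T$. By (c) and Lemma 1, $\eta\colon\mathsf C\to\mathsf L$ is an order-reversing embedding. It therefore restricts to a bijection from the maximal elements of $\mathsf C$ to the minimal elements of $\eta(\mathsf C)$. By Lemma 2, the former are the minimal extending modules.

Every $\mathcal U\in\mathsf L$ contains a critical module $N$ by (a), and hence contains $\eta(N)$ by (c). So $\eta(\mathsf C)$ and $\mathsf L$ have the same minimal elements. These are, by definition, the covers of $\mathcal T$. ∎

The proof of the main theorem is now complete.

## 3. Remarks

**The inductive step of the original proof is now a corollary.** Let $M$ be minimal extending and $X\in\eta(M)\setminus\mathcal T$. A critical quotient $N$ of $X$ satisfies $M\le N$ by Lemma 1, so $N\cong M$ by Lemma 2. Thus $X$ maps onto $M$.

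**An example.** Take the quiver $3\to2\to1$, and name indecomposable modules by their composition factors from top to socle. Let $\mathcal T=\operatorname{add}\{3,32\}$, as in [BCZ, Example 2.2.2]. Then $\mathsf C=\{1,2,321\}$, and the only strict relation is $1<321$. So the covers of $\mathcal T$ are $\eta(2)$ and $\eta(321)$, while $\eta(1)\supsetneq\eta(321)$ is not a cover.

**Generality.** Section 2 applies verbatim to any essentially small abelian category whose objects have finite length.

Observations (a)–(c) and Lemma 1 need only that objects are noetherian, although $\le$ is then only a preorder. In that setting the same argument shows that the covers of $\mathcal T$ correspond bijectively to the maximal elements of $\mathsf C$ modulo mutual embeddability.

Theorem A itself can fail in that setting. Among finitely generated abelian groups, let $\mathcal T$ be the class of finite groups. The only critical object is $\mathbb Z$, so $\eta(\mathbb Z)$ covers $\mathcal T$. But the sequence $0\to\mathbb Z\to\mathbb Z\to\mathbb Z/2\to0$ violates (P2).

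## 4. The companion theorems

For completeness we also prove the other three theorems stated in the introduction of [BCZ]. We do not revisit their extended example on the weak order of type $A$.

Write $\langle\mathcal S\rangle$ for the smallest torsion class containing $\mathcal S$. The join of a set $A$ of torsion classes is $\bigvee A=\langle\bigcup A\rangle$. For a module $Y$, put
$${}^\perp Y=\{X:\operatorname{Hom}(X,Y)=0\}.$$
This is a torsion class, because $\operatorname{Hom}(-,Y)$ is left exact.

**Theorem B** ([BCZ, Theorem 1.0.3]). *A module is minimal extending for some torsion class if and only if it is a brick.*

*Proof.* By (b), a nonzero endomorphism of a critical module is injective, hence invertible. So every critical module is a brick.

Conversely, let $B$ be a brick and put $\mathcal T={}^\perp B$. Then (P3) holds by definition. A nonzero map from a proper quotient of $B$ to $B$ would give a nonzero, non-injective endomorphism of $B$, so (P1) holds.

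For (P2), let $B\subseteq X$ with $X/B\in\mathcal T$ and $X\notin\mathcal T$. There is a nonzero map $X\to B$, and it cannot factor through $X/B$. Its restriction to $B$ is therefore nonzero, hence invertible, and the inclusion splits. ∎

A *semibrick* is a set of bricks with no nonzero maps between distinct members. The next lemma is a form of a lemma of Asai [A]. Its use for join-irreducibles follows the exposition of Thomas [T, §7].

**Lemma 3.** *If $\mathcal E$ is a semibrick and $\langle\mathcal E\rangle=\langle\mathcal S\rangle$, then every $B\in\mathcal E$ is a quotient of a member of $\mathcal S$.*

*Proof.* Since $B\in\langle\mathcal S\rangle$, we have $\mathcal S\not\subseteq{}^\perp B$. So some member of $\mathcal S$ maps to $B$ with nonzero image $Y$. Since $0\ne Y\in\langle\mathcal E\rangle$, we likewise have $\mathcal E\not\subseteq{}^\perp Y$. This gives a nonzero composite $B'\to Y\subseteq B$ with $B'\in\mathcal E$. As $\mathcal E$ is a semibrick, the composite is an isomorphism, so $Y=B$. ∎

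A torsion class $\mathcal U$ is *completely join-irreducible* if $\mathcal U=\bigvee A$ implies $\mathcal U\in A$.

**Theorem C** ([BCZ, Theorem 1.0.5]). *The map $B\mapsto\langle B\rangle$ is a bijection from the isomorphism classes of bricks to the completely join-irreducible torsion classes.*

*Proof.* If $\langle B\rangle=\bigvee A$, then by Lemma 3 some member of $A$ contains $B$, and so equals $\langle B\rangle$. Thus the map is well defined. If $\langle B\rangle=\langle B'\rangle$, then each of these bricks is a quotient of the other by Lemma 3, so $B\cong B'$.

Now let $\mathcal U$ be completely join-irreducible, and let $\mathcal T$ be the join of all torsion classes strictly contained in $\mathcal U$. Then $\mathcal T\subsetneq\mathcal U$. By (a), $\mathcal U$ contains a module $B$ that is critical for $\mathcal T$, and hence a brick. Since $\langle B\rangle\subseteq\mathcal U$ and $\langle B\rangle\not\subseteq\mathcal T$, we get $\langle B\rangle=\mathcal U$. ∎

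A set $A$ of torsion classes is *irredundant* if no proper subset has the same join. It is a *canonical join representation* if it is irredundant and, for every irredundant $A'$ with $\bigvee A'=\bigvee A$, each member of $A$ is contained in a member of $A'$. These sets are the faces of the *canonical join complex*.

**Theorem D** ([BCZ, Theorem 1.0.8]). *Let $\mathcal E$ be a possibly infinite set of pairwise non-isomorphic bricks. Then $A=\{\langle B\rangle:B\in\mathcal E\}$ is a canonical join representation if and only if $\mathcal E$ is a semibrick. If $\Lambda$ has finitely many torsion classes, the canonical join complex is isomorphic to the complex of semibricks.*

The finiteness hypothesis is equivalent to $\tau$-tilting finiteness [DIJ], which [BCZ] call $\tau$-rigid finiteness.

*Proof.* Suppose that $\mathcal E$ is a semibrick. For each $B\in\mathcal E$ we have $\langle\mathcal E\setminus\{B\}\rangle\subseteq{}^\perp B$, so $A$ is irredundant. If $\bigvee A'=\bigvee A$, then each $B\in\mathcal E$ lies in a member of $A'$ by Lemma 3. So $A$ is canonical.

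Conversely, suppose that $A$ is canonical and that $f\colon B'\to B$ is a nonzero map between distinct members of $\mathcal E$. Put
$$\mathcal V=\langle B/\operatorname{im}f\rangle,\qquad \mathcal W=\langle\mathcal E\setminus\{B\}\rangle.$$
Since $\operatorname{im}f\in\mathcal W$, we have $B\in\mathcal V\vee\mathcal W$, and so $\mathcal V\vee\mathcal W=\bigvee A$. The finite set $\{\mathcal V,\mathcal W\}$ has an irredundant subset with the same join. Hence $B\in\mathcal V$ or $B\in\mathcal W$.

The first case is impossible: proper quotients of the brick $B$ lie in ${}^\perp B$, so $\mathcal V\subseteq{}^\perp B$. The second contradicts the irredundancy of $A$, since distinct members of $\mathcal E$ give distinct members of $A$ by Theorem C.

Finally, suppose that there are finitely many torsion classes. By Theorem C and the first statement, it suffices to show that each member $\mathcal U$ of any canonical join representation $A$ is completely join-irreducible. If it is not, replace $\mathcal U$ in $A$ by strictly smaller classes whose join is $\mathcal U$, and pass to an irredundant subset with join $\bigvee A$. Some member of this subset contains $\mathcal U$. That member must belong to $A\setminus\{\mathcal U\}$, which contradicts the irredundancy of $A$. ∎
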